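# Convergent Series for Multiple Mellin-Barnes Integrals in the White Zones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conic hull and triangulation methods expand an $N$-fold Mellin-Barnes (MB) integral in hypergeometric series, but they generally leave white zones in which none of these series converges. We prove that an MB integral with rational slopes equals a finite sum of explicit, geometrically convergent residue series at every point of its domain of exponential convergence. The series follow from a geometrical rule: each conic hull that meets a face of complementary dimension of a fixed cuboid contributes one series. Resonant integrals, non-degenerate integrals and integrals with fewer scales than folds are included. As an application, we show that for generic propagator powers every conic hull representation of the conformal hexagon, or of any conformal polygon, diverges at every Euclidean configuration not lying on a circle or a line. The new series converge at all Euclidean configurations. Lastly, we prove that multiple polylogarithms have no white zones at any depth, and we obtain convergent series on the boundaries between their regions.

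## 1. Introduction

MB representations turn Feynman integrals into contour integrals of products of gamma functions [1, 2]. Building on the theory of multidimensional residues [3, 4], Ananthanarayan, Banik, Friot and Ghosh gave a rule, based on conic hulls, for expanding such integrals in hypergeometric series [5]. Banik and Friot made it much faster by means of triangulations [6].

In their account of both methods [7], Banik and Friot point out two limitations. Many integrals have *white zones*, where none of the resulting series converges. Moreover, integrals with fewer scales than integration variables can be treated only in some cases. They ask for a systematic way of obtaining series in the white zones.

Parts of the white zones of particular functions have been reached by transformation formulas, for instance for the Appell $F_4$ function [8]. There are also numerical methods [9, 10]. The recent package `MBAnalytica` [11] obtains polylogarithmic results for degenerate integrals when they are linearly reducible or symbolically summable, but its summation method needs a series that already converges at the given point. To our knowledge, no general series formula is available.

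Here we give such a formula and prove it. We split the integrand with a meromorphic partition of unity, chosen so that the contours of each piece can be closed for any value of the variables. The partition has poles of its own, and their residues supply the part of the integral that the usual series miss.

Two known ideas are involved. For $N=1$, the simplest form of our formula is the trapezoidal rule with pole corrections, used by Turing [12] and by Chiarella and Reichel [13] (see [14] for a review). The selection of poles in several variables is of Jeffrey-Kirwan type [15]. It has been used for lattice sums of rational functions in [16], and rigorous residue expansions of gamma function integrands appear in [3, 4, 17]. The new elements are the $N$-fold formula, its selection rule, the proof that it converges throughout the domain, and the applications.

Section 2 fixes the class of integrals. Section 3 describes the method and proves the main theorem. Sections 4 and 5 treat conformal Feynman integrals and multiple polylogarithms, and Section 6 concludes.

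## 2. MB integrals and their domain of convergence

We consider

$$
I(X)=\int_{c+\mathrm i\mathbb R^N}\frac{d^Nz}{(2\pi \mathrm i)^N}\,F(z)\,e^{X\cdot z},\qquad 
F(z)=\frac{\prod_{i=1}^k\Gamma(e_i\cdot z+g_i)}{\prod_{j=1}^l\Gamma(f_j\cdot z+h_j)},
\tag{1}
$$

where $X_t=\log x_t$ and powers of gamma functions are written as repeated factors. The vectors $e_i,f_j$ are non-zero and have integer entries. Rational entries reduce to this case by rescaling $z$. We write $z=u+\mathrm iv$ and $\mathbb N=\{0,1,2,\dots\}$.

The contour satisfies $\operatorname{Re}(e_i\cdot c+g_i)>0$ for all $i$. When no such $c$ exists, $I$ is defined by analytic continuation in $g$, which corresponds to the usual non-straight contours. A straight contour that splits a set of poles is brought to our form by the reflection formula, as in [18].

Put

$$
\Delta=\sum_ie_i-\sum_jf_j,\qquad \alpha(v)=\sum_i|e_i\cdot v|-\sum_j|f_j\cdot v|.
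$$

The integral is *degenerate* if $\Delta=0$. Its domain of exponential convergence is

$$
\mathcal D=\Big\{X\in\mathbb C^N:\ |\operatorname{Im}X\cdot v|<\tfrac\pi2\,\alpha(v)\ \text{ for all real } v\ne0\Big\}.
$$

If $\alpha(v)>0$ for all $v\neq0$, then $\mathcal D$ contains every real $X$.

The growth of the integrand is described by the continuous functions

$$
\chi(s)=\operatorname{Re}(s\log s-s),\qquad 
\Psi_X(z)=\sum_i\chi(e_i\cdot z)-\sum_j\chi(f_j\cdot z)+\operatorname{Re}(X\cdot z),
$$

with the principal logarithm and $\chi(0)=0$. They satisfy

$$
\chi(s)+\chi(-s)=-\pi|\operatorname{Im}s|,\qquad 
\Psi_X(z)=|z|\,\Psi_X(z/|z|)+\Delta\cdot u\,\log|z|.
\tag{2}
$$

For $X\in\mathcal D$ and $v\ne0$ we have $\Psi_X(\mathrm iv)=-\frac\pi2\alpha(v)-\operatorname{Im}X\cdot v<0$. Hence $\Psi_X$ is negative near the part $u=0$ of the unit sphere, and

$$
\omega(X)=\sup_{|z|=1,\ u\ne0}\frac{\Psi_X(z)}{|u|}
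$$

is finite. Note that $\omega(X)\le\omega(\mathrm i\operatorname{Im}X)+|\operatorname{Re}X|$.

## 3. Evaluating MB integrals in the white zones

### 3.1 The cuboid method

In the conic hull method, a series representation is the sum of the building blocks whose conic hulls contain a given generic point $\eta$. We replace this point by a cuboid centred at the origin. Denote the unit vectors of $\mathbb R^N$ by $e_{k+1},\dots,e_{k+N}$, and set $g_{k+t}=0$.

- *Step 1:* Choose $L>0$ and a kernel
$$
K(s)=\sum_{m\in\mathbb Z}\frac{A_m}{1+e^{-L(s-m)}}.
\tag{3}
$$
The *Fermi kernel* has $A_0=1$ and all other $A_m=0$. The *theta kernel* has, with $q=e^{-L}$,
$$
A_m=\prod_{j\ge1}(1-q^j)^{-3}\sum_{j\ge|m|}(-1)^jq^{j(j+1)/2}.
$$
The poles of $K$ form the set $\Omega=\{m+\mathrm i\pi(2\ell+1)/L:\ \ell,m\in\mathbb Z,\ A_m\neq0\}$.

- *Step 2:* Choose $w\in[1,2]^N$ such that no point $\eta_\sigma=(\sigma_1w_1,\dots,\sigma_Nw_N)$, $\sigma_t=\pm1$, lies in a hyperplane spanned by $N-1$ of the vectors $e_1,\dots,e_{k+N}$. A face $\Phi$ of the cuboid $\prod_t[-w_t,w_t]$ is given by a set $T$ of free coordinates and by signs $\sigma_t$ for $t\notin T$:
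$$
\Phi=\{\eta:\ |\eta_t|<w_t\ (t\in T),\quad \eta_t=\sigma_tw_t\ (t\notin T)\}.
$$

- *Step 3:* Find the *admissible* pairs $(B,\Phi)$. Here $B\subset\{1,\dots,k\}$ has $N-|T|$ elements, the minor $M_{B,T}=\det(e_{it})_{i\in B,\,t\notin T}$ is non-zero, and the conic hull $\{\sum_{i\in B}\lambda_ie_i:\lambda_i>0\}$ meets $\Phi$. The empty set has conic hull $\{0\}$ and minor $1$.

- *Step 4:* For $n\in\mathbb N^B$ and $\zeta\in\Omega^T$, let $p$ be the solution of $e_i\cdot p+g_i=-n_i$ $(i\in B)$ and $p_t=\zeta_t$ $(t\in T)$. Let $F_B$ be $F$ with the numerator factors $i\in B$ removed. Form the series
$$
S_{B,\Phi}=\frac{1}{L^{|T|}\,|M_{B,T}|}\sum_{n,\zeta}\ \prod_{i\in B}\frac{(-1)^{n_i}}{n_i!}\prod_{t\in T}A_{\operatorname{Re}\zeta_t}\prod_{t\notin T}K(\sigma_tp_t)\ F_B(p)\,e^{X\cdot p}.
\tag{4}
$$

Let $\Lambda=\mathbb Z+(\mathrm i\pi/L)\mathbb Z$. A *minimal relation* is a linear relation $\sum_a\mu_ae_a=0$ among $e_1,\dots,e_{k+N}$ with coprime integer coefficients and minimal support. Each one involves some index $a\le k$. We call $g$ *non-resonant* if $\mu\cdot g\notin\Lambda$ for all minimal relations.

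**Theorem 1.** *Let $X\in\mathcal D$. Use either the Fermi kernel, with $\Delta=0$ and $L>3\omega(X)$, or the theta kernel, with any $\Delta$ and any $L>0$. For non-resonant $g$,*

$$
I(X)=\sum_{(B,\Phi)\ \mathrm{admissible}}S_{B,\Phi}.
\tag{5}
$$

*The term of (4) at the point $p$ is bounded by $Ce^{-\rho|p|}$, with constants $C,\rho>0$ that are locally uniform in $X$, $g$ and $h$.*

*Suppose that $g$ is resonant and $I$ is holomorphic at $g$, as it is whenever a straight contour exists. Choose $\gamma\in\mathbb R^k$ with $\sum_{i\le k}\mu_i\gamma_i\ne0$ for all minimal relations. Then (5) and the bound remain valid if each term is evaluated at $g+\epsilon\gamma$ and replaced by the coefficient of $\epsilon^0$ in its Laurent expansion.*

The vertices of the cuboid give the building blocks of the conic hull method, with damping factors inserted. For the Fermi kernel, the interior gives a trapezoidal sum. The other faces give mixed series.

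The theorem has four direct consequences.

- With the theta kernel, a single formula holds on all of $\mathcal D$, so no white zone remains.
- An integral with fewer scales than folds is the case in which some $X_t$ vanish, and it needs no separate treatment.
- With the Fermi kernel, each series has exactly $N$ indices, so an error $e^{-P}$ is reached with $O(P^N)$ terms. The plain product trapezoidal rule, with step of order $1/P$ and range of order $P$, uses $O(P^{2N})$ points.
- The resonant case needs only Laurent expansions in one variable. A term that is regular at $\epsilon=0$ is simply evaluated there.

### 3.2 A two-fold example

Take $F=\Gamma(-z_1)\Gamma(-z_2)\Gamma(\nu+z_1+z_2)$ with $\nu>0$, so that $I=\Gamma(\nu)(1+x_1+x_2)^{-\nu}$. The three conic hull series all diverge when $1,|x_1|,|x_2|$ satisfy the strict triangle inequalities.

Choose $w_1>w_2$ and $K(s)=1/(1+e^{-Ls})$. Each vertex of the rectangle lies in one two-dimensional conic hull. The three rays meet the left, bottom and top edges. The two right vertices can be combined using $K(s)+K(-s)=1$. With $r=\nu+m+n$, Eq. (5) becomes

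$$
\begin{aligned}
I={}&\sum_{m,n\ge0}\frac{(-1)^{m+n}\Gamma(r)}{m!\,n!}\Big[x_1^mx_2^nK(-m)K(-n)+x_1^mx_2^{-r}K(-m)K(-r)+x_1^{-r}x_2^nK(-r)\Big]\\
&+\frac1L\sum_{n\ge0}\sum_{\zeta\in\Omega}\frac{(-1)^n}{n!}\Gamma(-\zeta)\Gamma(\nu+n+\zeta)\Big[(x_1^nx_2^\zeta+x_1^\zeta x_2^n)K(-n)+x_1^\zeta x_2^{-\nu-n-\zeta}K(-\nu-n-\zeta)\Big]\\
&+\frac1{L^2}\sum_{\zeta_1,\zeta_2\in\Omega}\Gamma(-\zeta_1)\Gamma(-\zeta_2)\Gamma(\nu+\zeta_1+\zeta_2)\,x_1^{\zeta_1}x_2^{\zeta_2}.
\end{aligned}
$$

For $L>3\omega(X)$, this holds whenever $|\arg x_1|$, $|\arg x_2|$ and $|\arg x_1-\arg x_2|$ are less than $\pi$. In particular it holds at $x_1=x_2=1$, in the middle of the white zone.

### 3.3 Decay of the modified integrands

For the theta kernel, Jacobi's triple product identity gives

$$
\sum_mA_my^m=\prod_{j\ge1}\frac{(1-q^jy)(1-q^j/y)}{(1-q^j)^2}.
\tag{6}
$$

Both kernels thus have $A_m=A_{-m}$, $\sum_m A_m=1$ and $|A_m|\le Cq^{m^2/2}$. Consequently $K(s)+K(-s)=1$, and for $\sigma=\pm1$ the residue of $K(\sigma s)$ at $\zeta\in\Omega$ is $\sigma A_{\operatorname{Re}\zeta}/L$. We can therefore write

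$$
F(z)e^{X\cdot z}=\sum_{\sigma\in\{\pm1\}^N}G_\sigma(z),\qquad G_\sigma(z)=F(z)\,e^{X\cdot z}\prod_{t=1}^NK(\sigma_tz_t).
\tag{7}
$$

Let $Z_i=-g_i-\mathbb N$ for $i\le k$, let $Z_{k+t}=\Omega$, and put $d_a(z)=\min\{1,\operatorname{dist}(e_a\cdot z,Z_a)\}$.

**Lemma 1.** *Under the assumptions of Theorem 1 on $X$, $\Delta$ and $L$, there is $\rho>0$ such that, for every $\sigma$ and every real $\tau_0$,*

$$
|G_\sigma(z)|\prod_{a=1}^{k+N}d_a(z)\le C_{\tau_0}\,e^{-\rho|z|}\qquad\text{whenever }\ \eta_\sigma\cdot u\le\tau_0 .
\tag{8}
$$

*The constants are locally uniform in $X$, $g$ and $h$.*

*Proof.* Stirling's formula for $\operatorname{Re}s\ge0$, and the reflection formula with (2) for $\operatorname{Re}s\le0$, give

$$
|\Gamma(s)|\,\min\{1,\operatorname{dist}(s,-\mathbb N)\}\asymp(1+|s|)^{-1/2}e^{\chi(s)}
$$

on the whole plane. A bounded shift of $s$ changes $\chi(s)$ by $O(\log(2+|s|))$. Hence

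$$
|F(z)e^{X\cdot z}|\prod_{i\le k}d_i(z)\le C(1+|z|)^Ce^{\Psi_X(z)}.
\tag{9}
$$

Next, let $s_-=\max(-\operatorname{Re}s,0)$ and $d(s)=\min\{1,\operatorname{dist}(s,\Omega)\}$. We claim that

$$
|K(s)|\,d(s)\le Ce^{-Ls_-}\quad\text{(Fermi)},\qquad |K(s)|\,d(s)\le Ce^{-Ls_-^2/2}\quad\text{(theta)}.
\tag{10}
$$

The first bound is elementary, and it gives the second for $\operatorname{Re}s\ge0$. For $\operatorname{Re}s<0$, put $M=\lfloor s_-\rfloor$ and $y_m=e^{Ls}q^m$, and insert

$$
\frac1{1+y_m^{-1}}=\sum_{j=1}^M(-1)^{j-1}y_m^j+\frac{(-y_m)^M}{1+y_m^{-1}}
$$

into (3). The first $M$ terms cancel in the sum over $m$, because (6) vanishes at $y=q^j$. It follows that

$$
|K(s)|\,d(s)\le Cq^{Ms_-}\sum_mq^{m^2/2+mM}\le C'q^{Ms_--M^2/2}\le C'q^{(s_-^2-1)/2},
$$

which proves (10).

Now suppose that $\eta_\sigma\cdot u\le\tau_0$. Let $U_+$ and $U_-$ be the sums of the positive and of the negative parts of the numbers $\sigma_tu_t$. Since $1\le w_t\le2$, we have $U_+-2U_-\le\tau_0$, and so

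$$
|u|\le U_++U_-\le\tau_0+3U_-.
$$

By (10), the product $\prod_t|K(\sigma_tz_t)|\,d_{k+t}(z)$ is then at most $C_{\tau_0}e^{-L|u|/3}$ for the Fermi kernel. It is at most $C_{\tau_0}e^{-L|u|^2/(36N)}$ for the theta kernel.

In the Fermi case, $\Psi_X(z)-L|u|/3$ is continuous and homogeneous of degree one, because $\Delta=0$. It is negative on the unit sphere: for $u\ne0$ because $L>3\omega(X)$, and for $u=0$ because $X\in\mathcal D$. It is therefore at most $-2\rho|z|$ for some $\rho>0$, and (8) follows from (9).

In the theta case, take $L_0>\omega(X)$. The same argument on the sphere, together with (2), gives

$$
\Psi_X(z)\le-3\rho|z|+|u|\,\big(L_0+|\Delta|\log|z|\big)\qquad(|z|\ge1).
$$

After subtracting $L|u|^2/(36N)$, the terms containing $|u|$ are at most $C(1+\log^2|z|)$. This gives (8) again. All the estimates persist under small changes of $X$, $g$ and $h$. $\square$

### 3.4 A residue formula

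The functions $G_\sigma$ have infinitely many polar hyperplanes with the same real part, so we prove the residue formula in the form we need. Consider

$$
G(z)=E(z)\prod_a\varphi_a(e_a\cdot z).
$$

Here $E$ is entire, the finitely many non-zero integer vectors $e_a$ span $\mathbb R^N$, and $\varphi_a$ is meromorphic with simple poles on a set $Z_a\subset-g_a+\Lambda$. We define $d_a$, minimal relations and non-resonance as above.

A *pole* is a point $p$ such that $e_b\cdot p\in Z_b$ for all $b$ in some basis $B(p)$. If $a\notin B(p)$, there is a minimal relation $\mu$ supported in $B(p)\cup\{a\}$, with $\mu_a\ne0$. It gives $\mu_a(e_a\cdot p+g_a)\in\mu\cdot g+\Lambda$. For non-resonant $g$ we conclude that

$$
d_a(p)\ge\min\{1,\operatorname{dist}(\mu\cdot g,\Lambda)/|\mu_a|\}\ge d_0>0,
\tag{11}
$$

with $d_0$ independent of $p$. In particular $B(p)$ is unique, and we can define

$$
R(p)=\frac1{|\det e_{B(p)}|}\lim_{z\to p}G(z)\prod_{b\in B(p)}e_b\cdot(z-p).
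$$

Fix a real vector $\eta$ outside all hyperplanes spanned by $N-1$ of the $e_a$. In each basis $B$ we have $\eta=\sum_{b\in B}\lambda_be_b$ with all $\lambda_b\ne0$. There is thus $\kappa>0$ such that

$$
\sum_{b\in B}|\lambda_b|\,|e_b\cdot y|\ge\kappa|y|\qquad\text{for all bases $B$ and all real $y$.}
$$

Put $\tau(u)=\eta\cdot u+\kappa|u|$ and $H(\lambda,y)=\frac12(\operatorname{sgn}\lambda+\operatorname{sgn}y)$. The real hyperplanes on which $e_a\cdot u+\operatorname{Re}g_a$ is an integer are called the *walls* of index $a$.

**Lemma 2.** *Assume that*

*(i) $\operatorname{Re}(\mu\cdot g)\notin\mathbb Z$ for every minimal relation;*

*(ii) for some $\rho>0$ and every $\tau_0$, one has $|G(z)|\prod_ad_a(z)\le C_{\tau_0}e^{-\rho|z|}$ whenever $\tau(u)\le\tau_0$.*

*If $c$ lies on no wall, then*

$$
\int_{c+\mathrm i\mathbb R^N}\frac{d^Nz}{(2\pi \mathrm i)^N}\,G(z)=\sum_pR(p)\prod_{b\in B(p)}H\big(\lambda_b,\ e_b\cdot(c-\operatorname{Re}p)\big),
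\tag{12}
$$

*and the sum converges absolutely.*

*Proof.* By (i), $g$ is non-resonant, and walls that meet have linearly independent normals.

Let $S$ be a set of indices with independent vectors, and let $Y=\{z:e_a\cdot z=\zeta_a,\ a\in S\}$ with $\zeta_a\in Z_a$. Let $G_Y$ be the restriction of $G\prod_{a\in S}(e_a\cdot z-\zeta_a)$ to $Y$. By continuity, $G_Y$ obeys (ii) with the factors $d_a$, $a\in S$, omitted.

Call $u\in\operatorname{Re}Y$ *regular* if it lies on no wall of index outside $S$. For regular $u$ define

$$
J_Y(u)=\frac1{|\det e_B|}\int_{Y\cap\{\operatorname{Re}z=u\}}G_Y\prod_{b\in B\setminus S}\frac{d(e_b\cdot z)}{2\pi \mathrm i},
$$

$$
\Sigma_Y(u)=\sum_{p\in Y}R(p)\prod_{b\in B(p)\setminus S}H\big(\lambda_b,\ e_b\cdot(u-\operatorname{Re}p)\big).
$$

In $J_Y$, the set $B$ is any basis containing $S$, and each variable runs upwards. The value does not depend on the choice of $B$. We prove $J_Y=\Sigma_Y$ by descending induction on $|S|$. For $|S|=N$ both sides equal $R(p)$, and $S=\emptyset$ is (12).

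*Convergence.* Suppose that $p$ contributes to $\Sigma_Y(u)$, and put $y=\operatorname{Re}p-u$. Then $e_a\cdot y=0$ for $a\in S$, and $\lambda_b\,e_b\cdot y<0$ for $b\in B(p)\setminus S$. Therefore

$$
\eta\cdot y\le-\kappa|y|,\qquad\text{and hence}\qquad\tau(\operatorname{Re}p)\le\tau(u).
\tag{13}
$$

By (ii) and (11), all poles satisfying the last inequality have $|R(p)|\le Ce^{-\rho|p|}$. The poles lie in finitely many translated lattices, so the sum of $|R(p)|$ over these poles is finite.

*Crossing a wall.* Both $J_Y$ and $\Sigma_Y$ are locally constant on the regular set, the former by Cauchy's theorem. Let $u$ cross a wall $e_b\cdot u=r$, in the direction of increasing $e_b\cdot u$, at a point $u_0$ lying on no other wall of index outside $S$.

Choose $B\supset S\cup\{b\}$ and apply the residue theorem in the variable $e_b\cdot z$, with the other variables fixed. The strip can be closed by horizontal segments that stay a fixed distance from $Z_b$, and these vanish in the limit by (ii). The same bound allows us to integrate the residues term by term. Thus $J_Y$ increases by $\sum_{Y'}J_{Y'}(u_0)$, where $Y'$ runs over the subspaces $Y\cap\{e_b\cdot z=\zeta\}$ with $\zeta\in Z_b$ and $\operatorname{Re}\zeta=r$.

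In $\Sigma_Y$, only the poles on these $Y'$ change their coefficient. Since $H(\lambda,1)-H(\lambda,-1)=1$ for either sign of $\lambda$, the sum $\Sigma_Y$ increases by $\sum_{Y'}\Sigma_{Y'}(u_0)$. The two increments agree by induction. Any two regular points are joined by a path with finitely many such crossings, so $J_Y-\Sigma_Y$ is constant.

*The constant is zero.* Take a basis $B\supset S$ and an integer vector $\xi$ with $e_a\cdot\xi=0$ for $a\in S$ and $\lambda_b\,e_b\cdot\xi<0$ for $b\in B\setminus S$. Then $\eta\cdot\xi\le-\kappa|\xi|<0$. The points $u_n=u+n\xi$, $n\in\mathbb N$, satisfy $\tau(u_n)\le\tau(u)$. They keep a fixed distance from the walls of index outside $S$, because the walls are $\mathbb Z^N$-periodic. Hence $J_Y(u_n)\to0$ by (ii).

By (13), the poles contributing to $\Sigma_Y(u_n)$ have $\tau(\operatorname{Re}p)\le\tau(u)$ and $\eta\cdot\operatorname{Re}p\le\eta\cdot u_n\to-\infty$. Their sum is bounded by a tail of a convergent series, so $\Sigma_Y(u_n)\to0$ as well. $\square$

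### 3.5 Proof of Theorem 1

*The identity.* Suppose first that a straight contour exists and that $g$ satisfies (i). These conditions define a non-empty open set of parameters. Move $c$ slightly so that it lies on no wall. By Lemma 1, we may apply Lemma 2 to each $G_\sigma$ in (7), with $\eta=\eta_\sigma$.

Consider a pole $p$ whose basis consists of the vectors $e_i$, $i\in B$, and the unit vectors $e_{k+t}$, $t\in T$. The determinant of this basis is $\pm M_{B,T}$. Write

$$
\eta_\sigma=\beta+\sum_{t\in T}(\sigma_tw_t-\beta_t)\,e_{k+t},\qquad\beta=\sum_{i\in B}\lambda_ie_i .
\tag{14}
$$

The $\lambda_i$ are fixed by the equations $\beta_t=\sigma_tw_t$ for $t\notin T$. They do not depend on the signs $\sigma_t$ with $t\in T$.

For $i\in B$ we have $e_i\cdot(c-\operatorname{Re}p)=\operatorname{Re}(e_i\cdot c+g_i)+n_i>0$. The corresponding factor $H$ is $1$ if $\lambda_i>0$ and $0$ otherwise. The residue of the gamma function is $(-1)^{n_i}/n_i!$.

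For $t\in T$, the residue of the kernel is $\sigma_tA_{\operatorname{Re}\zeta_t}/L$. Summing over this sign gives, for any $y$,

$$
\sum_{\sigma_t=\pm1}\sigma_t\,H(\sigma_tw_t-\beta_t,\,y)=\tfrac12\big[\operatorname{sgn}(w_t-\beta_t)+\operatorname{sgn}(w_t+\beta_t)\big].
$$

This equals $1$ if $|\beta_t|<w_t$ and $0$ otherwise.

The pole therefore survives exactly when all $\lambda_i>0$ and $\beta$ lies in the face $\Phi$ defined by $T$ and the remaining signs. This is the admissibility of $(B,\Phi)$, and the contribution of $p$ is the term written in (4). The rearrangement is justified by absolute convergence, so (5) holds on our open set.

*The bound.* Now let $g$ be any non-resonant parameter, and let $p$ be a point of an admissible series. For $t\in T$, choose $\sigma_t$ such that $\sigma_t\operatorname{Re}\zeta_t\le0$. Since $|\beta_t|<w_t$, the coefficient $\sigma_tw_t-\beta_t$ in (14) has the sign of $\sigma_t$. Hence

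$$
\eta_\sigma\cdot\operatorname{Re}p\le-\sum_{i\in B}\lambda_i(n_i+\operatorname{Re}g_i)\le-\sum_{i\in B}\lambda_i\operatorname{Re}g_i .
$$

Up to sign, the term at $p$ is the residue $R(p)$ of this $G_\sigma$. By (8) and (11) it is at most $Ce^{-\rho|p|}$, locally uniformly in the parameters.

The right-hand side of (5) is thus holomorphic on the set of non-resonant $g$. This set is connected, being the complement of a locally finite family of complex hyperplanes. By analytic continuation, (5) holds on all of it.

*The resonant case.* Since $\Lambda$ is discrete, there is $r>0$ such that $g+\epsilon\gamma$ is non-resonant for $0<|\epsilon|\le r$, and $I$ is holomorphic for $|\epsilon|\le r$. Every term of (4) is meromorphic in this disc, with no pole except possibly $\epsilon=0$. The bound is uniform on the circle $|\epsilon|=r$. Averaging (5) over the circle gives $I$ on the left and extracts the coefficient of $\epsilon^0$ of every term on the right. The average of each term obeys the same bound. $\square$

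## 4. Conformal Feynman integrals

For $n\ge4$ and $\sum_i\nu_i=D$, Symanzik's formula [19] gives the conformal one-loop $n$-gon as

$$
\int\frac{d^Dy_0}{\prod_{i=1}^n(y_{0i}^2)^{\nu_i}}\ \propto\ \int[ds]\prod_{i<j}\Gamma(s_{ij})\,(y_{ij}^2)^{-s_{ij}},\qquad\sum_{j\ne i}s_{ij}=\nu_i ,
\tag{15}
$$

where $y_{ij}=y_i-y_j$ and $s_{ij}=s_{ji}$. This integral has $N=n(n-3)/2$ folds. For $n=6$ it is the nine-fold hexagon of [20]. In [6, 7], 194160 series representations of the hexagon were found, the shortest having 25 building blocks.

The next result shows that generic Euclidean kinematics lie entirely in the white zone. For $n=4$ it reduces to a familiar property of the Appell $F_4$ series.

**Proposition 2.** *Let the $\nu_i$ be generic, and let $y_1,\dots,y_n$ be distinct points of Euclidean space, not all on one circle or line. Then every series representation of (15) given by the conic hull or triangulation method contains a building block whose terms are unbounded.*

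*Proof.* A representation consists of the building blocks whose conic hulls contain a generic vector $\eta=\sum_{i<j} W_{ij}e_{ij}$, where $e_{ij}$ is the vector of $\Gamma(s_{ij})$. Because of the constraints in (15), we may replace $W_{ij}$ by $\lambda_{ij}=W_{ij}-r_i-r_j$, for any numbers $r_i$.

Some four of the points are not on a circle or line. Label them $1,2,3,4$ in such a way that $W_{14}+W_{23}$ is the smallest of the three pairing sums. Choose $r_1,\dots,r_4$ so that $\lambda_{12}=\lambda_{13}=\lambda_{23}=\lambda_{14}=0$. Then

$$
\lambda_{34}=W_{12}+W_{34}-W_{14}-W_{23}\ge0,\qquad\lambda_{24}=W_{13}+W_{24}-W_{14}-W_{23}\ge0 .
$$

For $j=5,\dots,n$ in turn, put $r_j=\min_{i<j}(W_{ij}-r_i)$.

Now all $\lambda_{ij}\ge0$, and they vanish on a connected graph with $n$ edges whose only cycle is the triangle $123$. The constraints can be solved uniquely for the $s_{ij}$ on this graph, so the other $N$ edges form a basis $B$. By genericity of $\eta$, we have $\lambda_{ij}>0$ on $B$. The building block of $B$ therefore belongs to the representation.

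In this block, keep the poles with $s_{34}=-m$, $s_{24}=-m'$, and $s_{ij}=0$ on the other edges of $B$. The constraints give

$$
s_{12}=s_{12}^0-m,\quad s_{13}=s_{13}^0-m',\quad s_{14}=s^0_{14}+m+m',\quad s_{23}=s^0_{23}+m+m',
$$

and the remaining variables are constant. For generic $\nu_i$, none of the constants $s^0_{ij}$ on the graph is an integer. By Stirling's formula and the reflection formula, the modulus of the corresponding term is

$$
\binom{m+m'}{m}^2U^mV^{m'},\qquad U=\frac{y_{12}^2y_{34}^2}{y_{14}^2y_{23}^2},\quad V=\frac{y_{13}^2y_{24}^2}{y_{14}^2y_{23}^2},
$$

up to a factor bounded above and below by constant multiples of powers of $1+m+m'$. By the binomial theorem, the largest of these expressions with $m+m'=M$ is at least $(\sqrt U+\sqrt V)^{2M}/(M+1)^2$. Ptolemy's inequality is strict for our four points, so $\sqrt U+\sqrt V>1$. The terms are unbounded. $\square$

In contrast, (15) has no gamma function in the denominator, so $\alpha(v)>0$ for $v\neq0$. It is degenerate because $\sum_{i<j} s_{ij}=D/2$ is constant, and $X$ is real for distinct Euclidean points. The nine-fold representation of the conformal double box [20] is also degenerate. Its only denominator has the same vector as one of its numerator factors, so that $\alpha(v)\ge\sum_t|v_t|$. Theorem 1 then gives the following.

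**Corollary 3.** *The conformal $n$-gons and the conformal double box are given by the geometrically convergent series (5) at every configuration of distinct Euclidean points. This holds for all propagator powers at which their MB integrals are holomorphic, including resonant ones.*

## 5. Multiple polylogarithms

Put $y_t=x_tx_{t+1}\cdots x_N$ and $X_t=\log(-y_t)$. The MB representation studied in [7] states that $\mathrm{Li}_{m_1,\dots,m_N}(x_1,\dots,x_N)=y_1\cdots y_N\,I(X)$, with $-1<c_t<0$ and

$$
F(z)=\prod_{t=1}^N\Gamma(-z_t)\,\Gamma(1+z_t)\,\frac{\Gamma^{m_t}(t+z_1+\dots+z_t)}{\Gamma^{m_t}(t+1+z_1+\dots+z_t)} .
$$

From particular cases, Banik and Friot observed that these integrals have no white zones. They left aside the boundaries between the regions of convergence.

**Corollary 4.** *Let the depth $N$ and the positive integers $m_t$ be arbitrary, and let $y_t\notin[0,\infty)$ for all $t$. If $\operatorname{Re}X$ lies in no hyperplane spanned by $N-1$ vectors of the numerator, then the conic hull representation selected by $\eta=\operatorname{Re}X$ converges absolutely to $I(X)$. For every value of $\operatorname{Re}X$, including these hyperplanes, Eq. (5) holds with the Fermi kernel and any $L>3|\operatorname{Re}X|$.*

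*Proof.* The ratios of gamma functions cancel in $\Psi_X$, and (2) gives

$$
\Psi_X(z)=\operatorname{Re}X\cdot u-\operatorname{Im}X\cdot v-\pi\sum_t|v_t| .
$$

Hence $\mathcal D=\{X:|\operatorname{Im}X_t|<\pi\text{ for all }t\}$ and $\omega(X)=|\operatorname{Re}X|$. The second statement is now Theorem 1.

For the first statement, take $\eta=\operatorname{Re}X$. On the region $\tau(u)\le\tau_0$ we have

$$
\Psi_X(z)\le\tau_0-\kappa|u|-\big(\pi-\max_t|\operatorname{Im}X_t|\big)|v| .
$$

By (9), condition (ii) holds for $G=Fe^{X\cdot z}$, without any kernel.

Replace $g$ by $g+\epsilon\gamma$ with $|\epsilon|=r$ small. Condition (i) then holds whenever $\operatorname{Re}\epsilon\ne0$. For a contour separating the poles, (12) is exactly the sum of the building blocks whose conic hulls contain $\eta$. By (11) and (13), the convergence is uniform on the circle. Averaging over the circle, as in Section 3.5, gives the resonant form of this representation. $\square$

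## 6. Conclusions

Replacing the point of the conic hull method by a cuboid gives geometrically convergent series for an MB integral with rational slopes throughout its domain of exponential convergence. Within this domain, the formula settles the white zone problem and the problem of fewer scales raised in [7]. It also gives convergent residue series for the conformal hexagon at Euclidean kinematics, where for generic powers and points not on a circle or line all 194160 conic hull representations diverge.

The result has limits. The series (4) are explicit, but they are not of Horn type, since they contain kernel factors and sums along imaginary directions. They are also more numerous than the building blocks of a single conic hull representation, and we have not implemented them numerically. Finally, Theorem 1 does not reach the boundary of $\mathcal D$, where the physical kinematics of many Feynman integrals lie. Extending the method to that boundary, perhaps by tilting the lattice $\Omega$, remains open.
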